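\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Lower bounds for piercing and coloring boxes of small depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tomon constructed families of $n$ axis-parallel boxes in $\R^d$ with clique number $(\log n)^{1-o(1)}$ and independence number $n(\log n)^{-(d-1)+o(1)}$. We show that much of this separation survives when the clique number is far smaller. For every $\gamma\in(0,1]$, we construct $n$ boxes with clique number at most $(\log n)^\gamma$ and independence number at most $n(\log n)^{-\beta}$, where
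$$\beta=\frac{1+\gamma}{2}\,d-\sqrt{d\log(d/\gamma)}-3.$$
For fixed $\gamma$ and large $d$, earlier constructions give the exponent $\max\{\gamma,1/3\}\cdot d+O(1)$.

A second construction is effective in low dimensions too. With $m=\lfloor d/3\rfloor$ and $\Lambda=\log n/\log\log n$, it has clique number at most $\omega$ and independence number $O_d(n\omega^{-(d-1-m)}\Lambda^{-m})$, for every $2^m\le\omega\le\Lambda$. Tomon's theorem is the case $\omega=\Lambda$. Both constructions give new lower bounds on piercing and chromatic numbers.
\end{abstract}

\section{Introduction}

A family of axis-parallel boxes in $\R^d$ can need many more piercing points than it has disjoint members, and many more colors than its clique number. In high dimensions, the known examples that come close to the upper bounds have nearly logarithmic \emph{depth} or more, the depth being the largest number of boxes through a point. Pairwise intersecting boxes share a point, so the depth is also the clique number of the intersection graph. This paper is about what can be achieved with smaller depth. Throughout, boxes are axis-parallel, logarithms are natural, and implicit constants may depend on $d$. For $\gamma\in(0,1]$, we write
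$$\beta(d,\gamma)=\frac{1+\gamma}{2}\,d-\sqrt{d\log(d/\gamma)}-3 .$$

\subsection{Piercing number}

Let $\tau$ be the least number of points meeting all boxes of a family, and let $\nu$ be the largest number of pairwise disjoint boxes in it. In the plane, Wegner's conjecture $\tau\le2\nu-1$ was disproved by Ajwani, Gajjala, Raman and Ray \cite{AGRR}, while Zerbib \cite{Z} proved $\tau=O(\nu)$, improving on Rao, Eom and Kim \cite{REK}. Together with the divide-and-conquer argument of K\'arolyi \cite{K91}, this gives $\tau=O(\nu(\log\nu)^{d-2})$ in $\R^d$.

Tomon \cite{T23} showed that $\tau/\nu=\Omega((\log\nu/\log\log\nu)^{d-2})$ is possible, using families of depth $O(\log\nu/\log\log\nu)$. For a smaller depth $\omega$, disjoint copies of his families give only $\tau/\nu=\Omega(\omega^{d-2})$. At depth $(\log\nu)^\gamma$, they therefore keep a $\gamma$ fraction of the exponent. We keep a $(1+\gamma)/2$ fraction when $d$ is large.

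\begin{theorem}\label{thm:piercing}
Let $d\ge3$ and $\gamma\in(0,1]$. For every sufficiently large $k$, there is a family of boxes in $\R^d$ of depth at most $(\log k)^\gamma$ with
$$\nu\le k\qquad\text{and}\qquad\tau\ge k(\log k)^{\beta(d,\gamma)-\gamma}.$$
\end{theorem}

Our second result has a smaller exponent for large $d$, but it has no error term and it reaches down to constant depth. At the top of its range it is the bound of \cite{T23}.

\begin{theorem}\label{thm:piercing2}
Let $d\ge3$ and $m=\lfloor d/3\rfloor$. For every sufficiently large $k$ and every $2^m\le\omega\le\frac{\log k}{\log\log k}$, there is a family of boxes in $\R^d$ of depth at most $\omega$ with
$$\nu\le k\qquad\text{and}\qquad\tau=\Omega\left(k\,\omega^{d-2-m}\left(\frac{\log k}{\log\log k}\right)^{m}\right).$$
\end{theorem}

\subsection{Coloring number}

We write $\omega(G)$, $\alpha(G)$ and $\chi(G)$ for the clique, independence and chromatic number of a graph $G$. An intersection graph of $n$ boxes in $\R^d$ with clique number $\omega\ge2$ can be colored with $O(\omega\log\omega\,(\log n)^{d-2})$ colors \cite{CW,T23}. Burling \cite{B65} found triangle-free examples in $\R^3$ with chromatic number $\Theta(\log\log n)$. Recently, Tomon \cite{T26} constructed triangle-free examples with $n/\alpha(G)=\Omega(\log n/\log\log n)$ in $\R^3$, and with $n/\alpha(G)\ge(\log n)^{h-o(1)}$ in $\R^{6h-3}$. If clique number $2^m$ is allowed, his argument gives the exponent $m$ in $\R^{3m}$; see Lemma \ref{lem:inner}.

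Thus, for clique number $(\log n)^\gamma$, the exponent of $\log n$ in $n/\alpha(G)$ that follows from \cite{T23,T26} by taking disjoint copies, or by repeating boxes, is
$$\max\{\gamma(d-1),\ \lfloor d/3\rfloor+\gamma\}.$$
For every $\gamma\in(0,1)$, we increase this by an amount linear in $d$.

\begin{theorem}\label{thm:coloring}
Let $d\ge3$ and $\gamma\in(0,1]$. For every sufficiently large $n$, there is an intersection graph $G$ of $n$ boxes in $\R^d$ such that
$$\omega(G)\le(\log n)^\gamma\qquad\text{and}\qquad\chi(G)\ge\frac{n}{\alpha(G)}\ge(\log n)^{\beta(d,\gamma)}.$$
\end{theorem}

For instance, at $\gamma=1/3$ the exponent rises from $d/3+O(1)$ to $2d/3-o(d)$. It stays at least $d/2-o(d)$ as long as $\gamma=e^{-o(d)}$. In addition, Theorem \ref{thm:main2} below improves the earlier exponent for every $d\ge4$ and every $\gamma\in(0,1)$.

\section{The main theorems}

The results above follow from two theorems on clique and independence numbers. These should be compared with the main theorem of \cite{T23} (Theorem 2.1 there), which is the case $\omega=\Lambda$ of the second one.

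\begin{theorem}\label{thm:main}
Let $d\ge3$ and $1\le D\le d/2$ be integers, let $\theta\in[0,1]$ and $\varepsilon>0$, and put
$$p=2^{1-d}\sum_{i=0}^{D}\binom{d-1}{i}.$$
For every sufficiently large $n$, there is an intersection graph $G$ of $n$ boxes in $\R^d$ with
$$\omega(G)\le(\log n)^{\theta+(1-\theta)p+\varepsilon}\qquad\text{and}\qquad\alpha(G)\le n(\log n)^{-\theta(d-1)-(1-\theta)D+\varepsilon}.$$
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $d\ge3$ and $m=\lfloor d/3\rfloor$. Let $n$ be sufficiently large, $\Lambda=\frac{\log n}{\log\log n}$, and $2^m\le\omega\le\Lambda$. Then there is an intersection graph $G$ of $n$ boxes in $\R^d$ with
$$\omega(G)\le\omega\qquad\text{and}\qquad\alpha(G)=O\big(n\,\omega^{-(d-1-m)}\Lambda^{-m}\big).$$
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:piercing} and \ref{thm:coloring}]
Write $\beta=\beta(d,\gamma)$, and set
$$\lambda=\sqrt{d\log(d/\gamma)},\qquad D=\lfloor (d-1)/2-\lambda\rfloor,\qquad\theta=\gamma-\gamma/d.$$
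Then
$$\theta(d-1)+(1-\theta)D\ge\frac{(1+\theta)(d-1)}2-\lambda-1\ge\beta+\frac12.$$
If $D\ge1$, we apply Theorem \ref{thm:main}, where Hoeffding's inequality gives $p\le e^{-2\lambda^2/d}<\gamma/d$. If $D\le0$, we apply Theorem \ref{thm:main2} with $\omega=(\log n)^\theta$. In both cases there is $\gamma'<\gamma$ such that, for all large $n$, some family of $n$ boxes has
$$\omega(G)\le(\log n)^{\gamma'}\qquad\text{and}\qquad\alpha(G)\le n(\log n)^{-\beta-1/4}.$$
This proves Theorem \ref{thm:coloring}. For Theorem \ref{thm:piercing}, take $n=\lceil k(\log k)^\beta\rceil$. Then $\log n=(1+o(1))\log k$, so $\nu\le k$ and $\omega(G)\le(\log k)^\gamma$. Finally, $\tau\ge n/\omega(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:piercing2}]
Apply Theorem \ref{thm:main2} with $n=\lfloor ck\,\omega^{d-1-m}(\log k/\log\log k)^m\rfloor$, where $c=c(d)>0$ is small. Since $n\ge k$, we get $\nu\le k$, and again $\tau\ge n/\omega$.
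\end{proof}

Two remarks apply to both constructions. We may use half-open boxes, since finitely many of them can be shrunk to closed boxes with the same intersection graph. Also, it is enough to construct a family of $n_0\le n$ boxes. Taking $\lceil n/n_0\rceil$ disjoint copies and discarding the surplus does not increase the clique number, and at most doubles the ratio of the independence number to the number of boxes.

\section{The construction}

In this section we prove Theorem \ref{thm:main}. As in \cite{T23}, the boxes are $s$-adic blocks of equal volume, whose shapes are indexed by a set $T$ of \emph{types}. There, blocks are sampled independently. We select them by additive constraints that are shared between types. This keeps the independence ratio at $O(1/|T|)$, and it allows us to forbid triangles on certain triples of types.

We then take $T$ to be a lexicographic product of pieces of linear subspaces, in the spirit of the extremal examples for monotone sequences of vectors \cite{Kr}. The forbidden triples force the factors in which a clique is large to meet a common orthant. A random subspace of dimension slightly below $d/2$ meets few orthants, so cliques are small.

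We write $\|\cdot\|$ for the maximum norm on $\R^d$ and $\one$ for the all-ones vector. Minima, maxima and medians of vectors are coordinatewise, and $t$ \emph{dominates} $r$ if $t_c\ge r_c$ for all $c\in[d]$.

\subsection{Admissible blocks}

Let $k$ be large, and let $T\subset[k]^d$ be a set of types, all with the same coordinate sum $\ell$. In particular, no type dominates another. Fix a prime $k^{3d}\le q\le2k^{3d}$, and let
$$F=\mathbb{F}_q^3,\qquad\Gamma=\{(a,a^2,a^3):a\in\mathbb{F}_q\},\qquad\eta=2q^{-1/2}.$$
By Weil's bound for exponential sums \cite{Weil}, the average over $\Gamma$ of any nontrivial character of the additive group $F$ has absolute value at most $\eta$.

Let $\mathcal X=F^{[d]\times[k]}$. A type $t$ \emph{sees} the entries $x(c,i)$ of $x\in\mathcal X$ with $i\le t_c$. For $r\in[k]^d$, let
$$\Sigma_r(x)=\sum_{c=1}^d x(c,r_c).$$
A \emph{layer} is a set $R\subset[k]^d$ such that every type dominates exactly one element of $R$, together with a translate $\Gamma_r$ of $\Gamma$ for each $r\in R$. We say that $x$ \emph{satisfies} $r$ if $\Sigma_r(x)\in\Gamma_r$.

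Suppose that layers $R_1,\dots,R_N$ are given. Put $s=|F|^N$ and identify $F^N$ with the digits in base $s$. A point of $[0,1)^d$ then determines $(x_1,\dots,x_N)\in\mathcal X^N$, where $(x_1(c,i),\dots,x_N(c,i))$ is the $i$-th digit of its $c$-th coordinate. Prescribing all entries seen by $t$ defines a box with sides $s^{-t_1},\dots,s^{-t_d}$, which we call a \emph{$t$-block}. It is \emph{admissible} if, for each $j\in[N]$, $x_j$ satisfies the element of $R_j$ dominated by $t$. Every type has exactly $M=s^\ell q^{-2N}$ admissible blocks.

We bound the independence number by Lov\'asz's method of orthogonal representations \cite{L79}.

\begin{lemma}\label{lem:independence}
A family of pairwise disjoint admissible blocks has at most $(1+d\eta)^NM$ members.
\end{lemma}

\begin{proof}
Put $\lambda=1+d\eta$. Expectations and the norm $\|\cdot\|_2$ refer to the uniform measure. We first consider a single layer $R$. For $r\in R$, let $\rho_r$ be $q^2$ times the indicator function of the set of $x\in\mathcal X$ satisfying $r$. Let $\Pi_r$ be the orthogonal projection of $L^2(\mathcal X)$ onto the span of the characters that are independent of at least one of the $d$ entries $x(c,r_c)$. These projections commute.

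Every $g$ in the range of $\Pi_r$ satisfies
\begin{equation}\label{eq:low}
\E\big(\rho_r|g|^2\big)\le\lambda\|g\|_2^2.
\end{equation}
To see this, group the characters to get an orthogonal decomposition $g=g_1+\dots+g_d$, where $g_c$ is independent of $x(c,r_c)$. Averaging over this entry gives $\E((\rho_r-1)|g_c|^2)=0$. For $c\ne c'$, fix all entries except $y=x(c,r_c)$ and $y'=x(c',r_{c'})$. Then $g_c$ is a function of $y'$, $g_{c'}$ is a function of $y$, and $\rho_r-1$ is a function of $y+y'$ whose Fourier coefficients have absolute value at most $\eta$. Parseval's identity and the Cauchy--Schwarz inequality give
$$\big|\E\big((\rho_r-1)g_c\overline{g_{c'}}\big)\big|\le\eta\|g_c\|_2\|g_{c'}\|_2.$$
Summing over $c$ and $c'$ proves \eqref{eq:low}.

For any $f\in L^2(\mathcal X)$, the function $g=\Pi_r(\rho_rf)$ has $\|g\|_2^2=\E(\rho_rf\bar g)$. By Cauchy--Schwarz and \eqref{eq:low}, $\|g\|_2^2\le\lambda\E(\rho_r|f|^2)$. So there is a linear operator $B_r$ on $L^2(\mathcal X)$ such that, for all $f$ and $f'$,
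$$\langle B_rf,B_rf'\rangle=\lambda\E(\rho_rf\overline{f'})-\langle\Pi_r(\rho_rf),\Pi_r(\rho_rf')\rangle,$$
because the form on the right is positive semidefinite.

Let $\mathcal H=L^2(\mathcal X)\oplus\bigoplus_{r\in R}L^2(\mathcal X)$, and let $e$ be the constant function $1$ in the first summand. Suppose that the type $t$ dominates $r\in R$, and that $f$ depends only on the entries seen by $t$. Define $\varphi_t(f)\in\mathcal H$ to be $\Pi_r(\rho_rf)$ in the first summand, $B_rf$ in the summand of $r$, and zero elsewhere. Then $\langle\varphi_t(f),e\rangle=\E(\rho_rf)$. If the type $u$ dominates $r'\in R$, and $f'$ depends only on the entries seen by $u$, then
\begin{equation}\label{eq:gram}
\langle\varphi_t(f),\varphi_u(f')\rangle=
\begin{cases}
\lambda\,\E(\rho_rf\overline{f'})&\text{if }r=r',\\
\E(\rho_r\rho_{r'}f\overline{f'})&\text{if }r\ne r'.
\end{cases}
\end{equation}
The first case is the definition of $B_r$. In the second, $u$ does not dominate $r$, so $\Pi_r$ fixes $\rho_{r'}f'$. Likewise $\Pi_{r'}$ fixes $\rho_rf$. As the projections commute, both can be dropped from the inner product.

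Now take the tensor products $\Phi_t$ of the maps $\varphi_t$, and $\mathbf e$ of the unit vectors $e$, over the $N$ layers. Given pairwise disjoint admissible blocks, let $\mu_tM$ be the number of $t$-blocks among them, and let $f_t$ be the indicator function of their union, viewed as a function on $\mathcal X^N$. For $t\ne u$ the product $f_tf_u$ vanishes identically, so by \eqref{eq:gram} the vectors $\Phi_t(f_t)$ are pairwise orthogonal. The vector $\Phi_t(f_t)$ has squared norm $\lambda^N\mu_t$, and its inner product with $\mathbf e$ is $\mu_t$. Applying Cauchy--Schwarz to $\mathbf e$ and $\sum_t\Phi_t(f_t)$, we get $(\sum_t\mu_t)^2\le\lambda^N\sum_t\mu_t$, as required.
\end{proof}

\subsection{Forbidding triangles}

Fix $\delta\in(0,1)$. A triple $(t,u,v)$ of types is \emph{exposed} if no type dominates
$$\med(t,u,v)-\delta\|t-u\|\one.$$
Say that a type $v$ \emph{compares} two distinct points $r,r'\in[k]^d$ if $v_c\ge\max\{r_c,r'_c\}$ whenever $r_c\ne r'_c$. In this case $\Sigma_r-\Sigma_{r'}$ depends only on entries seen by $v$.

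\begin{lemma}\label{lem:layers}
There are $O_\delta(\log k)$ layers, with $\Gamma_r=\Gamma$ throughout, that have the following property. For every exposed triple $(t,u,v)$, one of these layers contains distinct points $r,r'$ such that $t$ dominates $r$, $u$ dominates $r'$, and $v$ compares $r$ and $r'$.
\end{lemma}

\begin{proof}
Put $\xi=2/\delta+1$, and let $g\le k$ be a power of two. A \emph{$g$-pair} consists of two points of $[k]^d\cap(1+g\mathbb Z)^d$ such that no type dominates both, and some type is within distance $\xi g$ of both. All types have the same coordinate sum, so a type dominating a point of a $g$-pair is within distance $d\xi g$ of that point.

Two $g$-pairs \emph{conflict} if some type dominates a point of each. The four points are then within distance $O_\delta(g)$ of each other, so each $g$-pair conflicts with $O_\delta(1)$ others. Partition the $g$-pairs into $O_\delta(1)$ classes without conflicts. Every type dominates at most one point in the union of a class. We turn this union into a layer by adding to it the types that dominate none of its points. Doing so for every $g$ gives $O_\delta(\log k)$ layers.

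Let $(t,u,v)$ be exposed, and put $z=\med(t,u,v)$. Let $g$ be the largest power of two not exceeding $\max\{1,\delta\|t-u\|\}$. Obtain $r$ and $r'$ by rounding $\min(z,t)$ and $\min(z,u)$ down to $(1+g\mathbb Z)^d$. Then $\max(r,r')$ is the rounding of $z$, and rounding loses at most $g-1\le\delta\|t-u\|$ in each coordinate. So no type dominates both $r$ and $r'$. Since $t$ dominates $r$, it follows that $r\ne r'$. Both points are within distance $\|t-u\|+g\le\xi g$ of $t$, so they form a $g$-pair. Finally, if $r_c\ne r'_c$, then $z_c>\min\{t_c,u_c\}$, and hence $v_c\ge z_c\ge\max\{r_c,r'_c\}$.
\end{proof}

Suppose that $R_1,\dots,R_N$ include the layers of Lemma \ref{lem:layers}, and that $N\le k$. An admissible $v$-block is \emph{bad} if one of those layers, say $R_j$, contains points $r,r'$ compared by $v$ such that
$$\Sigma_r(x_j)-\Sigma_{r'}(x_j)\in\Gamma-\Gamma$$
on the block. The other admissible blocks are \emph{good}.

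\begin{lemma}\label{lem:good}
Every type has at least $M/2$ good blocks. The types of three good blocks with a common point never form an exposed triple.
\end{lemma}

\begin{proof}
Choose an admissible $v$-block uniformly at random, fix $j,r,r'$ as above, and take $c$ with $r_c\ne r'_c$. At least one of the entries $x_j(c,r_c)$ and $x_j(c,r'_c)$ does not occur in the admissibility conditions of $v$. Hence $\Sigma_r(x_j)-\Sigma_{r'}(x_j)$ is uniform in $F$, and lies in $\Gamma-\Gamma$ with probability at most $1/q$. The block is therefore bad with probability at most $Nk^{2d}/q\le1/2$.

Now let $(t,u,v)$ be exposed, and take $r,r'\in R_j$ from Lemma \ref{lem:layers}. At a common point of an admissible $t$-block and an admissible $u$-block, both $\Sigma_r(x_j)$ and $\Sigma_{r'}(x_j)$ lie in $\Gamma$. So no good $v$-block contains this point.
\end{proof}

\subsection{Choosing the types}

Let $H\subset\R^d$ be the hyperplane of vectors with coordinate sum zero. Orthants are closed, and a subspace \emph{meets} an orthant if they share a nonzero vector. For an integer $L$, put
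$$L_0=\lfloor\theta L\rfloor\qquad\text{and}\qquad h=\lfloor((1-\theta)p+\varepsilon/2)L\rfloor.$$

\begin{lemma}\label{lem:subspaces}
If $L$ is sufficiently large, there are rational subspaces $V_{L_0+1},\dots,V_L\subset H$ of dimension $D$ such that every nonzero vector of each $V_b$ has at most $D-1$ zero coordinates, and every orthant is met by at most $h$ of these subspaces.
\end{lemma}

\begin{proof}
Let $A$ be a $(d-1-D)\times d$ matrix of independent standard Gaussians, and let $V=H\cap\ker A$. Almost surely, after adding the row $\one$ to $A$, all maximal minors are nonzero. Then $\dim V=D$, and no nonzero vector of $V$ has $D$ zeros.

Wendel's theorem \cite{W62} states that the convex hull of $d$ independent standard Gaussian points in $\R^a$ avoids the origin with probability $2^{1-d}\sum_{i<a}\binom{d-1}{i}$. Applied to the columns of $A$ with suitable signs, it shows that $\ker A$ meets a given orthant with probability $p$. So $V$ meets it with probability at most $p$. By the law of large numbers, $L-L_0$ independent copies of $V$ have the required property with positive probability. Having nonzero minors and not meeting a closed orthant are open conditions, so the matrices can be perturbed to rational ones.
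\end{proof}

Fix such an $L\ge2d/\varepsilon$ and such subspaces, and set $V_b=H$ for $b\le L_0$. Since $D\le d/2$, for $b>L_0$ every nonzero vector of $V_b$ has more than $D-1$ nonzero coordinates. By compactness, there is $\kappa\in(0,1]$ with the following property.
\begin{itemize}
\item[$(*)$] Let $b>L_0$. If $y\in\R^d$ has at most $D-1$ nonzero coordinates, or lies in an orthant not met by $V_b$, then its distance from $V_b$ is at least $\kappa\|y\|$.
\end{itemize}
Fix $\delta<\kappa/(24d)$ with $1/\delta$ a positive integer. Let $K$ be a large integer. For the rest of this section, implicit constants may depend on everything fixed before $K$.

Put $w_b=(4K/\delta)^{L-b}$ for $0\le b\le L$, let $k=2w_0=\Theta(K^L)$, and define
$$T=\Big\{w_0\one+\sum_{b=1}^Lw_bt^{(b)}\ :\ t^{(b)}\in V_b\cap\{-K,\dots,K\}^d\Big\}\subset[k]^d.$$
Two types $t,u$ \emph{split at $b$} if $b$ is the first index with $t^{(b)}\ne u^{(b)}$. As $2K\sum_{b'>b}w_{b'}\le\delta w_b$ for every $b$, such types satisfy
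\begin{equation}\label{eq:split}
\big\|u-t-w_b(u^{(b)}-t^{(b)})\big\|\le\delta w_b\qquad\text{and}\qquad\frac{w_b}{2}\le\|u-t\|\le\delta w_{b-1}.
\end{equation}
In particular, a type determines its vectors $t^{(b)}$, and
\begin{equation}\label{eq:T}
|T|=\Theta\big(K^{(d-1)L_0+D(L-L_0)}\big).
\end{equation}
We call $(t^{(1)},\dots,t^{(b)})$ a \emph{prefix} of $t$, and a \emph{child} of the prefix $(t^{(1)},\dots,t^{(b-1)})$.

The next lemma takes over the role that random sampling plays in \cite{T23}.

\begin{lemma}\label{lem:children}
There are $L$ layers with the following property, provided they are among $R_1,\dots,R_N$. If some admissible blocks share a point, then every prefix has at most $6dK$ children that are prefixes of their types.
\end{lemma}

\begin{proof}
Fix $b\in[L]$. For each prefix of length $b$, let $r$ be the coordinatewise minimum of all types with this prefix. These types dominate $r$. A type $u$ with another prefix of length $b$ splits from all of them at the same index $b'\le b$. The vector $u^{(b')}-t^{(b')}\in H$ has a negative coordinate, so by \eqref{eq:split}, $u$ does not dominate $r$. Hence these points $r$ form a layer. Choose the translates $\Gamma_r$ independently and uniformly at random.

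Consider the points $r$ of the children of one prefix of length $b-1$. There are at most $k^d\le q^{1/3}$ of them, and each coordinate takes at most $2K+1$ values on them. So the sums $\Sigma_r$ involve at most $3dK$ entries, which have at most $q^{9dK}$ joint values. A fixed $x\in\mathcal X$ satisfies $6dK$ of these points with probability at most $(q^{1/3}q^{-2})^{6dK}=q^{-10dK}$. There are at most $q$ prefixes of length $b-1$. By the union bound, the translates can be chosen so that this happens for no prefix and no $x$.
\end{proof}

\subsection{The clique number}

Use the layers of Lemmas \ref{lem:layers} and \ref{lem:children}, so $N=O(\log k)$, and let $\mathcal B$ be the family of good blocks.

\begin{lemma}\label{lem:clique}
The clique number of $\mathcal B$ is $O(K^{L_0+h}(\log K)^L)$.
\end{lemma}

\begin{proof}
The blocks of a clique share a point and have distinct types. Let $\mathcal C$ be the set of these types. For $t\in\mathcal C$, let $P(t)$ be the set of indices $b>L_0$ at which $t$ splits from some member of $\mathcal C$. For each $b\in P(t)$, fix such a member $u_b(t)$, and let $\sigma_b$ be the power of two with $\sigma_b\le\|u_b(t)-t\|<2\sigma_b$. The \emph{label} of $t$ consists of $P(t)$ and, for each $b\in P(t)$, of
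$$\sigma_b,\qquad\Big\lfloor\frac{u_b(t)-t}{\delta\sigma_b}\Big\rfloor,\qquad\Big\lfloor\frac{t}{\delta\sigma_b}\Big\rfloor\bmod\frac{10}{\delta},$$
with floors and residues taken coordinatewise. There are $O((\log K)^L)$ labels. Let $\mathcal C'$ be the set of types with one given label, and write $P$ for their common set $P(t)$. It suffices to show that $|\mathcal C'|=O(K^{L_0+h})$. For $t,t'\in\mathcal C'$, $b\in P$ and $c\in[d]$, the last part of the label ensures that
\begin{equation}\label{eq:nearfar}
|t_c-t'_c|<\delta\sigma_b\qquad\text{or}\qquad|t_c-t'_c|>9\sigma_b.
\end{equation}

\begin{claim}\label{claim:orthant}
There is a constant $A$ such that if $A$ members of $\mathcal C'$ pairwise split at an index $a>L_0$, then $|P\cap[a,L]|\le h$.
\end{claim}

\begin{proof}
Order these members arbitrarily. Color each pair $t,t'$, with $t$ first, by the sign vector of $t'-t$ and by which alternative of \eqref{eq:nearfar} holds for each $b$ and $c$. If $A$ is large enough, Ramsey's theorem gives a monochromatic triple $t^-,t,t^+$, in this order. Let $O$ be an orthant containing $t^+-t$. We show that $V_b$ meets $O$ for every $b\in P\cap[a,L]$. The claim then follows from Lemma \ref{lem:subspaces}.

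Let $v=(t^+)^{(a)}-t^{(a)}$, a nonzero integer vector of $V_a$. If $v_c\ne0$, then by \eqref{eq:split}, $t^+_c-t_c$ has the sign of $v_c$ and absolute value at least $w_a/2$. So $v\in O$, and $V_a$ meets $O$.

Now fix $b\in P$ with $b>a$. Write $\sigma=\sigma_b$, $u=u_b(t)$, $u^\pm=u_b(t^\pm)$ and $y=u-t$. Partition $[d]$ into $X$, $Y$ and $Z$, according as $t^+_c-t_c$ is greater than $9\sigma$, less than $-9\sigma$, or less than $\delta\sigma$ in absolute value. The vector $t-t^-$ gives the same partition. Since $\sigma\le\delta w_a$, the vector $v$ vanishes on $Z$, so $|Z|\le D-1$.

We have $\|y\|<2\sigma$, and the labels give $\|u^\pm-t^\pm-y\|<\delta\sigma$. Hence, for $t'=t^+,u^+,t^-,u^-$, the vector $\med(t,u,t')-t$ is within distance $2\delta\sigma$ of $m_1,m_2,m_3,m_4$, respectively, where these vectors have the following coordinates.
$$\begin{array}{c|ccc}
 &c\in X&c\in Y&c\in Z\\\hline
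m_1&\max\{y_c,0\}&\min\{y_c,0\}&0\\
m_2&\max\{y_c,0\}&\min\{y_c,0\}&y_c\\
m_3&\min\{y_c,0\}&\max\{y_c,0\}&0\\
m_4&\min\{y_c,0\}&\max\{y_c,0\}&y_c
\end{array}$$
By Lemma \ref{lem:good}, none of the four triples $(t,u,t')$ is exposed. So there are types $z_1,\dots,z_4$ for which the vectors
$$e_i=z_i-t-m_i+4\delta\sigma\one$$
are nonnegative. Observe that $m_1+m_4=m_2+m_3=y\in H$ and $z_i-t\in H$. Thus $e_1+e_4$ and $e_2+e_3$ both have coordinate sum $8d\delta\sigma$, which gives
$$\|z_i-t-m_i\|\le8d\delta\sigma\qquad(i=1,2,3,4).$$
In particular, $\|z_i-t\|\le3\sigma<w_{b-1}/2$, so $z_i$ does not split from $t$ before $b$. Therefore $z_i-t$ is within distance $\delta w_b\le4\delta\sigma$ of $V_b$, and $m_i$ is within distance $12d\delta\sigma<\kappa\sigma/2$ of $V_b$.

It follows that $m_2-m_1$ and $m_1-m_3$ are at distance less than $\kappa\sigma$ from $V_b$. The first of these vectors equals $y$ on $Z$ and vanishes elsewhere, so $(*)$ gives $|y_c|<\sigma$ for all $c\in Z$. The second equals $|y_c|$ on $X$, $-|y_c|$ on $Y$, and $0$ on $Z$. So it lies in $O$, and its norm is $\|y\|\ge\sigma$. By $(*)$, the subspace $V_b$ meets $O$.
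\end{proof}

We count the members of $\mathcal C'$ by choosing $t^{(1)},\dots,t^{(L)}$ in turn. By Lemma \ref{lem:children}, there are at most $6dK$ choices at every step. If $b>L_0$ and $b\notin P$, there is only one choice. If $b\in P$ is not among the $h$ largest elements of $P$, there are fewer than $A$ choices by Claim \ref{claim:orthant}. Hence $|\mathcal C'|\le A^L(6dK)^{L_0+h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n_0=|\mathcal B|$. By Lemma \ref{lem:good}, $n_0\ge|T|M/2$. Since $(1+d\eta)^N\le2$ for large $K$, Lemma \ref{lem:independence} shows that the independence number of $\mathcal B$ is at most $2M\le4n_0/|T|$. Moreover, $n_0\le|T|s^{dk}$ and $\log s=O((\log k)^2)$, so $\log n_0\le Ck(\log k)^2$ for a constant $C$.

Given $n$, choose the largest $K$ with $Ck(\log k)^2\le\log n$. Then $n_0\le n$ and $K^L=(\log n)^{1-o(1)}$. By Lemma \ref{lem:clique}, the clique number is at most $(\log n)^{\theta+(1-\theta)p+\varepsilon/2+o(1)}$. By \eqref{eq:T} and $L\ge2d/\varepsilon$,
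$$|T|\ge(\log n)^{\theta(d-1)+(1-\theta)D-\varepsilon/2-o(1)}.$$
Taking disjoint copies of $\mathcal B$ completes the proof.
\end{proof}

\section{From constant to logarithmic depth}

In this section we prove Theorem \ref{thm:main2}. We replace each block in the construction of \cite{T23} by a randomly placed copy of a product of the three-dimensional families of \cite{T26}.

The graph and the counting argument in the next lemma come from \cite[Section 3]{T26}. We include a proof because we need a particular realization. As in Davies \cite{D21}, it is built from boxes in $\R^3$ that have an edge on a diagonal plane. For a box $B$, let $3B$ be the box with the same center and sides three times as long. A \emph{unit cube} is an integer translate of $[0,1)^d$.

\begin{lemma}\label{lem:inner}
Let $k\ge1$ and $s\ge2$ be integers, $W=\{0,\dots,s-1\}^{km}$ and $Q=(4s)^{k+2}$. There are unit cubes $C(x)$ and a family $\mathcal A$ of boxes $B(x,t)$, for $x\in W$ and $t\in[k]^m$, all contained in $[0,Q)^d$, such that
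\begin{enumerate}
\item[(1)] $B(x,t)$ is a union of unit cubes, and $C(x)\subset3B(x,t)$;
\item[(2)] $\mathcal A$ has clique number at most $2^m$;
\item[(3)] if $I\subset\mathcal A$ is independent, and $W(I)$ is the set of $x$ such that $B(x,t)\in I$ for some $t$, then $|I|\le|W(I)|+mk^{2m}|W|/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=4s$. For $x\in\mathbb Z^k$, let $f(x)=\sum_ix_ib^i$ and $g(x)=\sum_ix_ib^{k+1-i}$. To $x\in\{0,\dots,s-1\}^k$ and $i\in[k]$, assign the box
$$\big(f(x)+b^i[0,s]\big)\times\big(f(x)+b^i[-\tfrac12,0]\big)\times\big(g(x)+b^{k+1-i}[\tfrac12,s]\big)\subset\R^3.$$
Consider the boxes of $(x,i)$ and $(y,j)$, and put $z=y-x$. Note that $|\sum_{l'<l}z_{l'}b^{l'}|\le b^l/3$ for every $l$.

Suppose first that $i<j$. The boxes meet in the first two coordinates exactly when $-b^i/2\le f(z)\le sb^i$, that is, when $z_i\ge0$ and $z_l=0$ for all $l>i$. In that case $g(z)=b^{k+1-i}(z_i+ba)$, where the integer $a$ is zero exactly when $z_l=0$ for all $l<i$. The third coordinates then meet exactly when $a=0$ and $z_i\ge1$. So the boxes intersect if and only if $z$ is a positive multiple of the $i$-th basis vector.

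If $i=j$ and the boxes intersect, then the second coordinate forces $z_l=0$ for $l\ge i$, and the third then forces $z=0$. Consequently there is no triangle. Its indices would be distinct, say $i<j<l$, and the vectors with indices $j$ and $l$ would have to differ in position $j$, while both agree there with the vector of index $i$.

Let $B(x,t)$ be the product of $m$ such boxes and of $\{0\}^{d-3m}$, with each integer interval $[a,a']$ replaced by $[a,a'+1)$. This replacement does not change which boxes intersect. Let $C(x)$ be the unit cube whose lowest corner has coordinates $(f,f,g)$ in each factor, evaluated at the corresponding part of $x$, and zero elsewhere. After an integer translation, everything lies in $[0,Q)^d$, and (1) and (2) hold.

For (3), we use the following fact from \cite{T26}. If a sign vector has $a$ nonzero entries, then every subset of $W$ of size greater than $a|W|/s$ contains $x,y$ such that $y-x$ has this sign vector. This is trivial for $a=0$. Otherwise, pick a nonzero entry, positive say, and delete the last point of the subset on every line in that direction. Apply induction with this entry set to zero, and then replace $y$ by the deleted point on its line.

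Let $W_t=\{x:B(x,t)\in I\}$. For $t\ne t'$, the boxes $B(x,t)$ and $B(y,t')$ intersect whenever $y-x$ has a certain sign vector with at most $m$ nonzero entries. So $|W_t\cap W_{t'}|\le m|W|/s$, and
$$|I|=\sum_t|W_t|\le\Big|\bigcup_tW_t\Big|+\sum_{t\ne t'}|W_t\cap W_{t'}|\le|W(I)|+\frac{mk^{2m}|W|}{s}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $c=c(d)>0$ be small, $K=\lfloor c\omega\rfloor$ and $k=\lceil c\Lambda/\omega\rceil$. Let $T$ be the set of nonnegative integer vectors in $\R^d$ with coordinate sum $K$, so $|T|=\Omega(\omega^{d-1})$. Take $\mathcal A$ from Lemma \ref{lem:inner} with $s=2mk^{2m}|T|$. We construct a family of $n_0$ boxes with clique number at most $\omega$, independence number $O(n_0/(|T|k^m))$, and
$$\log n_0=O((K+1)k\log s).$$
The last implicit constant does not depend on $c$. Since $(K+1)k\le3c\Lambda+1$ and $\log s=O(\log\log n)$, we get $n_0\le n$ for small $c$, and the theorem follows. If $K=0$, then $\mathcal A$ itself is such a family, so assume $K\ge1$.

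Put $S=(2^d|T|Q^d)^4$ and $U=[0,S^{K+1})^d$. A \emph{$u$-cell} is the image of a unit cube under the map that multiplies the $i$-th coordinate by $S^{u_i}$ for every $i$. For $u\in T$, the cube $U$ consists of $N=S^{d(K+1)-K}$ such cells. Choose $M=N/\sqrt S$ of them independently and uniformly at random. For each chosen cell, take the image of $\mathcal A$ under the scaling and translation that maps $[0,1)^d$ to the cell, and call it a \emph{copy of type $u$}. All copies lie in $U'=[0,2S^{K+1})^d$. Together they have $n_0=|T|Mk^m|W|$ boxes, and $\log n_0$ is as required.

\emph{The clique number.} A given point lies in the image of $[0,Q)^d$ under one of these random maps with probability at most $Q^d/N$. So it lies in $13dK$ such images with probability at most
$$(|T|MQ^d/N)^{13dK}\le S^{-13dK/4}.$$
There are at most $S^{3dK}$ unit cubes in $U'$. Hence, with probability greater than $1/2$, the clique number is at most $13dK\cdot2^m\le\omega$.

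\emph{The independence number.} We use an observation of Pach and Tardos recorded in \cite[Section 5]{T23}. Let $u,u'\in T$ be distinct. A $u$-cell and a $u'$-cell in the same $\max(u,u')$-cell intersect. So if $I$ is independent, no $\max(u,u')$-cell meets members of $I$ of both types. Award each such cell of $U'$ to one of $u$ and $u'$, choosing the type that meets it if there is one. Let $A_u$ be the set of points of $U'$ whose $\max(u,u')$-cell is awarded to $u$ for every $u'\ne u$. The sets $A_u$ are pairwise disjoint, and $A_u$ contains every member of $I$ of type $u$. Each pair of types has at most $2^dN/S$ cells to award, so the number of possible systems $(A_u)_{u\in T}$ is at most $2^{2^d|T|^2N/S}\le2^{M/2}$.

Fix one system. Let $A_u^*$ be obtained from $A_u$ in $d$ steps, where step $i$ triples every maximal interval of the set on every line in direction $i$. Then $\vol(A_u^*)\le3^d\vol(A_u)$, and $3B\subset A_u^*$ for every box $B\subset A_u$. For a copy of type $u$, consider the fraction of $x\in W$ for which the image of $C(x)$ lies in $A_u^*$. Each such image is a uniformly random $u$-cell of a translate of $U$, so this fraction has expectation at most $\vol(A_u^*)/\vol(U)$. The sum $Y$ of these fractions over all copies therefore has expectation at most $6^dM$. It is a sum of independent variables with values in $[0,1]$, so the Chernoff bound gives
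$$\mathbb P(Y\ge2\cdot6^dM)\le e^{-6^dM/3}\le e^{-M}.$$
Hence, with probability greater than $1/2$, we have $Y<2\cdot6^dM$ for every system. In that case, parts (1) and (3) of Lemma \ref{lem:inner}, applied to each copy, show that every independent set has size at most
$$2\cdot6^dM|W|+|T|M\cdot\frac{mk^{2m}|W|}{s}=O(M|W|)=O\Big(\frac{n_0}{|T|k^m}\Big).$$
Both bounds hold together with positive probability.
\end{proof}

\section{Concluding remarks}

Our results improve the trade-off between clique number and independence number. They do not raise the bound of \cite{T23} on $\tau/\nu$ when the depth is unrestricted, and for $d=3$ they add nothing to \cite{T26}. Nor do we prove that they are optimal. At clique number $(\log n)^\gamma$, the divide-and-conquer bound allows $n/\alpha(G)$ to be as large as $(\log n)^{d-2+\gamma}$. We do not know whether the coefficient $(1+\gamma)/2$ of $d$ is the right one.

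A better choice of subspaces in Lemma \ref{lem:subspaces} would not take us past dimension $d/2+o(d)$. If $V\subset\R^d$ has dimension $D$, then every set of $d-D+1$ coordinates supports a nonzero vector of $V$. So the sign vectors of the orthants not met by $V$ shatter no such set, and by the Sauer--Shelah lemma there are at most $\sum_{i\le d-D}\binom di$ of them. Thus, once $D$ exceeds $d/2$ by much more than $\sqrt d$, every $D$-dimensional subspace meets almost all orthants.

\end{document}
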